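\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\G}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Clg}{\mathsf{C}}
\newcommand{\Dlg}{\mathsf{D}}
\newcommand{\tD}{\widetilde{\Dlg}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pu}{\textup{Prob}^u}

\begin{document}

\title[Idempotent states and invariant subalgebras]{Idempotent states and invariant C*-subalgebras: removing the conditional expectation}
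\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Locally compact quantum group, idempotent state, invariant subalgebra, group-like projection}
\subjclass[2020]{Primary 46L67, Secondary 43A05, 46L30, 47A15}

\begin{abstract}
Idempotent states on an arbitrary locally compact quantum group $\G$ correspond to the non-zero right-invariant C*-subalgebras of $C_0(\G)$ preserved by the scaling group; neither a conditional expectation nor integrability has to be assumed. For regular $\G$ the Haar weights are densely defined on every right-invariant C*-subalgebra, which yields a quantum Lau--Losert theorem. This density can fail for semi-regular $\G$.
\end{abstract}

\maketitle

By a theorem of Lau and Losert \cite{LL}, the non-zero C*-subalgebras of $C_0(G)$ invariant under right translations are exactly the algebras $C_0(K\backslash G)$, where $K$ is a compact subgroup of the locally compact group $G$. A conditional expectation onto the subalgebra is thus a part of the conclusion. In the quantum versions of this theorem, such as \cite{Tom} and \cite{Sal}, it becomes a hypothesis. In particular, Salmi and Skalski \cite[Theorem 1]{SS} identify the idempotent states on a locally compact quantum group $\G$ with the invariant subalgebras that are \emph{expected}, i.e.\ admit a conditional expectation preserving both Haar weights. Kasprzak and Khosravi \cite{KK} weakened this hypothesis on the von Neumann algebra level: it suffices that the subalgebra is preserved by the scaling group and is \emph{integrable}, i.e.\ the appropriate Haar weight is semifinite on it. Faal and Kasprzak \cite{FK} described the same objects by scaling-invariant group-like projections, and Kasprzak \cite{Kas} studied integrable subalgebras that are not preserved by the scaling group.

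To apply these results to a given subalgebra, one has to know beforehand that it admits an expectation or contains non-zero integrable elements. Our first theorem removes this requirement (the terminology is explained in Section \ref{background}).

\begin{theorem}\label{main}
For every locally compact quantum group $\G$ there are natural bijections between:
\begin{enumerate}
\item idempotent states in $\Pu(\G)$;
\item non-zero right-invariant C*-subalgebras of $C_0(\G)$ preserved by the scaling group;
\item right-invariant von Neumann subalgebras of $L^\infty(\G)$ preserved by the scaling group and containing a non-zero element of $C_0(\G)$;
\item the left-invariant counterparts of the algebras in \textup{(ii)};
\item the left-invariant counterparts of the algebras in \textup{(iii)};
\item two-sided group-like projections in $L^\infty(\hG)$.
\end{enumerate}
The algebras in \textup{(ii)} and \textup{(iii)} corresponding to $\omega$ are $L_\omega(C_0(\G))$ and $L_\omega(L^\infty(\G))$. In particular, they are automatically expected.
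\end{theorem}

No scaling invariance is assumed in (vi). In (ii)--(v) it cannot be omitted, as the non-standard Podle\'s spheres show (\cite{FST}, \cite[Example 1.7]{Kas}). The following consequence was obtained for duals of amenable groups in \cite{Sal}.

\begin{cor}\label{Kac}
If the scaling group of $\G$ is trivial, then every non-zero right-invariant C*-subalgebra of $C_0(\G)$ equals $L_\omega(C_0(\G))$ for a unique idempotent state $\omega$.
\end{cor}

The second main result concerns all invariant subalgebras. It applies to regular quantum groups, which include Kac algebras and compact, discrete and algebraic quantum groups.

\begin{theorem}\label{dense}
Let $\G$ be regular and let $\Clg$ be a right-invariant C*-subalgebra of $C_0(\G)$. Then the elements of $\Clg$ that are square integrable for both Haar weights are norm dense in $\Clg$.
\end{theorem}

This extends the correspondence of Theorem \ref{main} beyond idempotent states.

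\begin{theorem}\label{classification}
For regular $\G$ there are bijections $P\mapsto\Clg_P$ and $P\mapsto\Dlg_P$ between:
\begin{enumerate}
\item group-like projections $P\in L^\infty(\hG)$;
\item non-zero essential right-invariant C*-subalgebras of $C_0(\G)$;
\item right-invariant von Neumann subalgebras of $L^\infty(\G)$ containing a non-zero element of $C_0(\G)$.
\end{enumerate}
Every non-zero right-invariant C*-subalgebra $\Clg\subset C_0(\G)$ satisfies $\Clg_P\subset\Clg\subset\Dlg_P$ for exactly one $P$. If $\G$ is also coamenable, the word `essential' may be deleted.
\end{theorem}

It also gives the Lau--Losert theorem for compact quantum subgroups. The only extra hypothesis is symmetry, which is necessary and is vacuous for classical groups.

\begin{theorem}\label{Haar}
For regular $\G$ the map $\omega\mapsto L_\omega(C_0(\G))$ is a bijection from the Haar idempotents onto the non-zero symmetric right-invariant C*-subalgebras of $C_0(\G)$.
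\end{theorem}

Finally, regularity in Theorem \ref{dense} cannot be weakened to semi-regularity.

\begin{propn}\label{example}
There exist a semi-regular quantum group $\G$ and a non-zero right-invariant C*-subalgebra $\Clg\subset C_0(\G)$ such that the left Haar weight is infinite on every non-zero positive element of $\Clg''$.
\end{propn}

Some comments on the origin of the methods are in order. For Theorem \ref{main} we find an integrable element by means of the trace on the modular crossed product, and then apply \cite{KK}. Studying KMS weights through such traces is a standard technique; see \cite[Chapter 8]{Tho}. For Theorem \ref{dense} we use the lemma behind Lomonosov's invariant subspace theorem \cite{Lom} to find in $\Clg$ an eigenvector of a compact operator, and then show that this eigenvector is square integrable. Item (vi) of Theorem \ref{main} has algebraic predecessors in \cite{LVD} and \cite{CKS}. Proposition \ref{example} relies on the description of the C*-algebras of bicrossed products in \cite{BSV}.

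\section{Notation, conventions and background}\label{background}

Let $\G$ be a locally compact quantum group as in \cite{KV1,KV2}. We write $A=C_0(\G)$, $M=L^\infty(\G)$, $H=L^2(\G)$ and $L^1(\G)=M_*$; hats indicate the corresponding objects for $\hG$. The left and right Haar weights are $\phi$ and $\psi$. Their modular groups are $\sigma$ and $\sigma'$, and their GNS maps are $\eta=\eta_\phi\colon\N_\phi\to H$ and $\eta_\psi\colon\N_\psi\to H$. Further, $J$ is the modular conjugation of $\phi$, $\tau$ the scaling group, $S$ the antipode and $\delta$ the modular element. Square brackets denote the norm-closed linear span, $\Sigma$ is the flip of $H\ot H$, and $\omega_{\xi,\zeta}(x)=\langle x\xi,\zeta\rangle$. Von Neumann subalgebras contain the unit.

For $\mu\in A^*$ put $L_\mu=(\mu\ot\id)\Delta$ and $R_\mu=(\id\ot\mu)\Delta$. These maps preserve $A$ and extend to normal maps on $M$. They are also defined for $\mu$ in the state space $\Pu(\G)$ of $C_0^u(\G)$, and every $L_\mu$ commutes with every $R_\nu$ (see \cite[Section 1]{SS}). We have $R_\mu R_\nu=R_{\mu\star\nu}$ and $L_\nu L_\mu=L_{\mu\star\nu}$. The space $L^1(\G)$ is an ideal in $A^*$, and $[L^1(\G)\star L^1(\G)]=L^1(\G)$. If $\mu$ is a state, then $\phi\circ L_\mu=\phi$ and $\psi\circ R_\mu=\psi$ on all of $M_+$. For normal $\mu$ this is \cite[Proposition 3.1]{KV2}, and the general case follows by convolving with a normal state. In particular $L_\mu$ and $R_\mu$ are then faithful.

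The multiplicative unitary $W$ is a multiplier of $A\ot\hA$, and we put $\widehat W=\Sigma W^*\Sigma$ and $V=(\hJ\ot\hJ)\widehat W(\hJ\ot\hJ)\in\hM'\wot M$. Then $\Delta(x)=W^*(1\ot x)W=V(x\ot1)V^*$ for $x\in M$, and for $\nu\in L^1(\G)$, $x\in\N_\phi$ and $y\in\N_\psi$
\begin{equation}\label{GNS}
\eta(L_\nu(x))=(\nu\ot\id)(W^*)\eta(x),\qquad
\eta_\psi(R_\nu(y))=(\id\ot\nu)(V)\eta_\psi(y).
\end{equation}
Note that $(\id\ot\nu)(V)\in\hJ\hA\hJ$ and $\hJ A\hJ=A$.

The quantum group is \emph{regular} if $[(\id\ot\rho)(\Sigma W):\rho\in B(H)_*]$ equals the algebra $K(H)$ of compact operators, and \emph{semi-regular} if it contains $K(H)$. We use regularity only through its consequences
\begin{equation}\label{regular}
(A\ot1)W(1\ot\hA)\subset A\ot\hA,\qquad A\hA\subset K(H);
\end{equation}
see \cite[Proposition 3.6]{BS} and \cite[Proposition 2.6]{BSV}.

For $Y\subset M$ set
\[
Y^\circ=[R_\nu(y):y\in Y,\ \nu\in L^1(\G)],
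\]
so that $Y^{\circ\circ}=Y^\circ$ and $A^\circ=A$. A C*-subalgebra $\Clg\subset A$ is \emph{right invariant} if $R_\mu(\Clg)\subset\Clg$ for all $\mu\in A^*$. Such an algebra is \emph{symmetric} if $W^*(\Clg\ot1)W$ is contained in the multiplier algebra of $\Clg\ot\hA$. It is \emph{essential} if $\Clg^\circ=\Clg$; this is the weak Podle\'s condition of \cite{KK}. A von Neumann subalgebra $\Dlg\subset M$ is \emph{right invariant} if $\Delta(\Dlg)\subset\Dlg\wot M$, or equivalently $\Dlg^\circ\subset\Dlg$. It is \emph{integrable} if moreover $\phi|_{\Dlg}$ is semifinite. Left invariance is defined in the same way, using the maps $L_\mu$.

If $\Clg$ is right invariant, then so is $\Clg''$. Conversely, if $\Dlg$ is right invariant, then so is $\Dlg\cap A$. Indeed, any $\mu\in A^*$ is a weak$^*$ limit of functionals $\nu_i\in L^1(\G)$, and $\rho(R_{\nu_i}(x))=\nu_i(L_\rho(x))\to\rho(R_\mu(x))$ for $x\in A$ and $\rho\in L^1(\G)$.

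A state $\omega\in\Pu(\G)$ is \emph{idempotent} if $\omega\star\omega=\omega$, and is a \emph{Haar idempotent} if it comes from the Haar state of a compact quantum subgroup. Let $\Theta(y)=W(y\ot1)W^*$ be the opposite of the coproduct of $\hM$. A non-zero projection $P\in\hM$ is \emph{group-like} if $\Theta(P)(1\ot P)=P\ot P$, that is,
\begin{equation}\label{gl}
(P\ot1)W^*(1\ot P)=W^*(P\ot P).
\end{equation}
It is \emph{two-sided} if in addition $\Theta(P)(P\ot1)=P\ot P$, that is,
\begin{equation}\label{gl2}
(P\ot1)W^*(P\ot1)=W^*(P\ot P).
\end{equation}

The next two theorems collect the known results that we need. Those stated in the literature for left-invariant algebras have been applied here to the opposite quantum group.

\begin{theorem}\label{known}
Let $\Dlg\subset M$ be a right-invariant von Neumann subalgebra.
\begin{enumerate}
\item \textup{(\cite[Corollary 2.7]{KS})} The space $\Dlg^\circ$ is weak$^*$ dense in $\Dlg$.
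\item \textup{(\cite{KKS})} If $\Dlg\cap\N_\phi\ne\{0\}$, then $\Dlg$ is integrable.
\item \textup{(\cite[Theorem 4.2]{KK})} The algebra $\Dlg$ is integrable and $\tau$-invariant if and only if $\Dlg=L_\omega(M)$ for an idempotent state $\omega$.
\item \textup{(\cite{SS})} For an idempotent state $\omega$ the map $L_\omega$ is a conditional expectation which preserves $\phi$ and $\psi$ and commutes with $\tau$. The algebra $L_\omega(A)=L_\omega(M)\cap A$ is non-zero and right invariant, and it determines $\omega$. It is symmetric if and only if $\omega$ is a Haar idempotent.
\end{enumerate}
\end{theorem}

For $\xi,\zeta\in H$ and a group-like projection $P$ define
\[
b(\xi,\zeta)=(\id\ot\omega_{\xi,\zeta})(W^*)\in A,\qquad
\Clg_P=[b(\xi,\zeta):\xi\in PH,\ \zeta\in H],\qquad
\Dlg_P=\{P\}'\cap M.
\]

\begin{theorem}[{\cite[Lemma 1.3, Proposition 1.5, Corollary 1.6]{Kas}}]\label{Kasprzak}
Let $\Dlg$ be an integrable right-invariant von Neumann subalgebra, let $\tD=\Dlg'\cap\hM$, and let $P=P_{\Dlg}$ be the projection onto $[\eta(\Dlg\cap\N_\phi)]$.
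\begin{enumerate}
\item The projection $P$ is group-like, and $\Dlg$ is the weak$^*$ closure of $\Clg_P$.
\item We have $P\in\tD$, and every $y\in\tD$ satisfies $yP\in\mathbb{C}P$ and $\Theta(y)(1\ot P)=y\ot P$.
\item The algebra $\Dlg$ is $\tau$-invariant if and only if $\widehat\tau_t(P)=P$ for all $t\in\br$. In that case $P$ is two-sided.
\end{enumerate}
\end{theorem}

We also need Lomonosov's lemma, a consequence of the Schauder fixed point theorem.

\begin{lem}[\cite{Lom}]\label{Lomonosov}
Let $Y$ be a complex Banach space and let $\mathcal{B}\subset B(Y)$ be an algebra such that $\mathcal{B}y$ is dense for every non-zero $y\in Y$. If $K\in B(Y)$ is compact and non-zero, then $TKx=x$ for some $T\in\mathcal{B}$ and some non-zero $x\in Y$.
\end{lem}

Lastly we record a standard fact about right convolutions. Let $F$ be the linear span of the functionals $\omega_{\xi,\zeta}$ with $\xi\in\operatorname{Dom}(\delta^{1/2})$ and $\zeta\in H$. It is dense in $L^1(\G)$.

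\begin{propn}\label{convolution}
Let $\chi\in\{\phi,\psi\}$ and $\nu\in F$. Then $R_\nu(\N_\chi)\subset\N_\chi$, and there is $v\in\hJ\hA\hJ$ such that $\eta_\chi(R_\nu(x))=v\eta_\chi(x)$ for all $x\in\N_\chi$.
\end{propn}

\begin{proof}
For $\psi$ this is \eqref{GNS}. For $\phi$ we use the relation between the two weights (\cite[Section 7]{KV1}, \cite{Vae}): if $x\in M$ and $x\delta^{-1/2}$ is bounded with closure $y$, then $x\in\N_\phi$ if and only if $y\in\N_\psi$, and in that case $\eta(x)=\eta_\psi(y)$. Moreover, such $x\in\N_\phi$ form a core for the $\sigma$-strong$^*$--norm closed map $\eta$.

Take such $x$ and $y$, and let $\nu=\omega_{\xi,\zeta}$ and $\nu'=\omega_{\delta^{1/2}\xi,\zeta}$. As $\Delta(\delta)=\delta\ot\delta$, we have $\Delta(x)(\delta^{-1/2}\ot\delta^{-1/2})\subset\Delta(y)$, so $R_\nu(x)\delta^{-1/2}\subset R_{\nu'}(y)$. By \eqref{GNS}, $R_\nu(x)\in\N_\phi$ and $\eta(R_\nu(x))=(\id\ot\nu')(V)\eta(x)$. This extends from the core to $\N_\phi$.
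\end{proof}

\section{Proofs of the main results}

We begin with three lemmas which relate an invariant C*-subalgebra to its weak$^*$ closure. Part (i) of the first one is \cite[Proposition 3.1]{KK}.

\begin{lem}\label{ideals}
Let $\Clg\subset A$ be a non-zero right-invariant C*-subalgebra.
\begin{enumerate}
\item An approximate unit of $\Clg$ is an approximate unit of $A$.
\item If $I$ is a non-zero left ideal of $\Clg$ and $R_\nu(I)\subset I$ for all $\nu\in F$, then $I$ is dense in $\Clg$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\subset A$ be a non-zero closed subspace with $Y^\circ\subset Y$. We claim that no state $\mu$ of $A$ vanishes on $\{x^*x:x\in Y\}$. Suppose that $\mu$ does. Take $y\in Y$, $\xi\in H$ and an orthonormal basis $(\xi_j)$ of $H$. Then
\[
R_{\omega_{\xi,\xi}}(y^*y)=\sum_j R_{\omega_{\xi,\xi_j}}(y)^*R_{\omega_{\xi,\xi_j}}(y),
\]
and the sum converges in norm because $\Delta(y)(1\ot K(H))\subset A\ot K(H)$. Applying $\mu$ gives $\langle L_\mu(y^*y)\xi,\xi\rangle=0$. Since $\xi$ is arbitrary and $L_\mu$ is faithful, $y=0$. This proves the claim.

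Every proper closed left ideal of a C*-algebra is annihilated by a state. The claim for $Y=\Clg$ therefore gives $[A\Clg]=A$, which implies (i). As states of $\Clg$ extend to $A$, the claim for $Y=[I]$ gives (ii).
\end{proof}

Let $\mathcal{F}$ be the operator norm closure of the space of normal finite rank maps $M\to M$. Its elements are compact operators, and they are weak$^*$--norm continuous on bounded sets.

\begin{lem}\label{compact}
Let $a,b\in A$ and $\nu\in L^1(\G)$.
\begin{enumerate}
\item The map $x\mapsto R_\nu(axb)$ belongs to $\mathcal{F}$.
\item If $\G$ is regular, then the map $x\mapsto aR_\nu(x)$ belongs to $\mathcal{F}$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider $\nu$ in a total subset of $L^1(\G)$. For $c\in M$ and $\xi\in H$, regard $c\ot\xi$ as the operator $H\to H\ot H$ given by $\zeta\mapsto c\zeta\ot\xi$. Let $\mathcal{E}=[c\ot\xi:c\in A,\ \xi\in H]$. Since $W$ is a multiplier of $A\ot K(H)$, we have $W\mathcal{E}\subset\mathcal{E}$. For $u,v\in\mathcal{E}$ the map $x\mapsto u^*(1\ot x)v$ lies in $\mathcal{F}$, because it has rank at most one when $u$ and $v$ are simple tensors. Hence $\mathcal{F}$ contains all the maps
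\begin{equation}\label{twosided}
x\mapsto aR_{\omega_{\xi,\zeta}}(x)b=\bigl(W(a^*\ot\zeta)\bigr)^*(1\ot x)W(b\ot\xi).
\end{equation}

(i) For $\nu=\omega_{c\xi,d^*\zeta}$ with $c,d\in A$ we have
\[
R_\nu(axb)=(\id\ot\omega_{\xi,\zeta})\bigl((1\ot d)\Delta(a)\,\Delta(x)\,\Delta(b)(1\ot c)\bigr).
\]
Both $(1\ot d)\Delta(a)$ and $\Delta(b)(1\ot c)$ lie in $A\ot A$. So this map is a norm limit of sums of maps of the form \eqref{twosided}.

(ii) Take $b=1$ in \eqref{twosided} and approximate $W(a^*\ot\zeta)$ by sums of simple tensors $c\ot\zeta'$ with $c\in A$. This reduces the problem to the maps
\[
x\mapsto(1\ot\zeta')^*(1\ot x)(c^*\ot1)W(1\ot\xi).
\]
By \eqref{regular} and the equality $[\hA H]=H$, the operator $(c^*\ot1)W(1\ot\xi)$ lies in $\mathcal{E}$. Approximating it by sums of simple tensors completes the proof.
\end{proof}

\begin{lem}\label{recover}
If $\Clg\subset A$ is a non-zero right-invariant C*-subalgebra, then $(\Clg''\cap A)^\circ=\Clg^\circ$.
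\end{lem}

\begin{proof}
Let $d\in\Clg''\cap A$ and $\nu\in L^1(\G)$. By Lemma \ref{ideals}(i), $\Clg$ acts nondegenerately on $H$, so $d$ is the weak$^*$ limit of a bounded net in $\Clg$. By Lemma \ref{compact}(i), $R_\nu(cdc)\in\Clg^\circ$ for every $c\in\Clg$. As $c$ runs through an approximate unit of $\Clg$, the elements $cdc$ converge to $d$ in norm. Thus $R_\nu(d)\in\Clg^\circ$. The other inclusion is trivial.
\end{proof}

The next lemma holds for any normal semifinite faithful weight $\phi$ on a von Neumann algebra $M$.

\begin{lem}\label{modular}
Let $\Dlg\subset M$ be a $\sigma$-invariant von Neumann subalgebra. If $\|x-a\|<\|x\|$ for some $x\in\Dlg$ and $a\in\N_\phi$, then $\Dlg\cap\N_\phi\neq\{0\}$.
\end{lem}

\begin{proof}
We recall the structure of the crossed product $\mathcal{M}=M\rtimes_\sigma\br$ from \cite[Chapters X and XII]{Tak}. It is generated by $M$ and a unitary group $(h^{it})$ implementing $\sigma$. The dual action $\theta$ satisfies $\theta_s(h)=e^{-s}h$ and has fixed point algebra $M$. The formula $T(y)=\int_\br\theta_s(y)\,ds$ defines a faithful normal operator-valued weight from $\mathcal{M}$ to $M$. The dual weight $\Phi=\phi\circ T$ equals $\Tr(h\,\cdot)$ for a normal semifinite faithful trace $\Tr$. The von Neumann algebra $\mathcal{D}$ generated by $\Dlg$ and $(h^{it})$ is the crossed product $\Dlg\rtimes_\sigma\br$, so it is $\theta$-invariant with fixed point algebra $\Dlg$.

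Fix $r$ with $\|x-a\|<r<\|x\|$. The projections $1_{[1/n,n]}(h)$ increase to $1$, so for some $n\geq2$ the projection $q=1_{[1/n,n]}(h)\in\mathcal{D}$ satisfies $\|qxq\|>r$. We have $T(q)=(2\log n)1$, and $n^{-1}\Tr\leq\Phi\leq n\Tr$ on $(q\mathcal{M}q)_+$. Put $z=qaq$. As $q$ commutes with $h$,
\[
\Tr(z^*z)\leq n\,\Phi(qa^*qaq)\leq n\,\Phi(a^*qa)=n\,\phi(a^*T(q)a)<\infty.
\]

The spectral projection $e=1_{(r,\infty)}(|qxq|)$ is non-zero, lies in $\mathcal{D}$ and satisfies $e\leq q$. Let $\kappa=r-\|x-a\|>0$. Every vector $\xi$ in the range of $e$ satisfies $\|z\xi\|\geq\kappa\|\xi\|$, so $\kappa^2e\leq ez^*ze$. Consequently
\[
\Phi(e)\leq n\Tr(e)\leq n\kappa^{-2}\Tr(z^*z)<\infty.
\]
The element $d=T(e)$ is non-zero, and it is bounded since $d\leq T(q)$. It is $\theta$-fixed and is the increasing limit of the elements $\int_{-k}^k\theta_s(e)\,ds\in\mathcal{D}$, so $d\in\Dlg$. Finally $\phi(d)=\Phi(e)<\infty$, so $d^{1/2}\in\Dlg\cap\N_\phi$.
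\end{proof}

\begin{propn}\label{expected}
\leavevmode
\begin{enumerate}
\item If $\Dlg\subset M$ is a right-invariant, $\tau$-invariant von Neumann subalgebra and $\Dlg\cap A\ne\{0\}$, then $\Dlg=L_\omega(M)$ for an idempotent state $\omega$.
\item If $\Clg\subset A$ is a non-zero right-invariant C*-subalgebra and $\Clg''$ is $\tau$-invariant, then $\Clg=L_\omega(A)$ for an idempotent state $\omega$.
\end{enumerate}
\end{propn}

\begin{proof}
(i) The relation $\Delta\tau_t=(\sigma_t\ot\sigma'_{-t})\Delta$ of \cite[Proposition 6.8]{KV1} gives
\[
\sigma_t(R_\nu(x))=R_{\nu\circ\sigma'_t}(\tau_t(x))\in\Dlg,\qquad x\in\Dlg,\ \nu\in L^1(\G).
\]
By Theorem \ref{known}(i), $\Dlg$ is $\sigma$-invariant. Since $A\cap\N_\phi$ is norm dense in $A$, Lemma \ref{modular} applies to any non-zero $x\in\Dlg\cap A$. Now use Theorem \ref{known}(ii) and (iii).

(ii) By (i), $\Clg''=L_\omega(M)$ for an idempotent state $\omega$. Hence $\Clg\subset\Clg''\cap A=L_\omega(A)$. On the other hand $L_\omega$ commutes with each $R_\nu$, so Lemma \ref{recover} yields
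\[
L_\omega(A)=L_\omega(A^\circ)\subset L_\omega(A)^\circ=(\Clg''\cap A)^\circ=\Clg^\circ\subset\Clg.\qedhere
\]
\end{proof}

We turn to group-like projections. By \cite[Theorem 1.8]{Kas}, such a projection $P$ is of the form $P_{\Dlg}$ precisely when $PH$ contains a non-zero vector of $\eta(\N_\phi)$. That paper also shows that every $P$ has this form when $\G$ is compact. In fact the condition always holds.

\begin{propn}\label{projections}
For arbitrary $\G$ the map $\Dlg\mapsto P_{\Dlg}$ is a bijection from the integrable right-invariant von Neumann subalgebras onto the group-like projections, with inverse $P\mapsto\Dlg_P$. Moreover, $\Clg_P$ is an essential right-invariant C*-subalgebra of $A$ which is weak$^*$ dense in $\Dlg_P$.
\end{propn}

\begin{proof}
The map is injective by Theorem \ref{Kasprzak}(i). Let $P$ be group-like. The algebra $\Dlg_P$ is right invariant because $V$ commutes with $P\ot1$. Slicing \eqref{gl} shows that $\Clg_P\subset\Dlg_P$.

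Take $\xi\in PH$ and $y\in\N_{\widehat\phi}$, and put $\zeta=\hJ\widehat\eta(y)$. For all $z\in\N_{\widehat\phi}$ we have $z\zeta=\hJ y\hJ\widehat\eta(z)$, so
\[
\omega_{\xi,\zeta}(z^*)=\langle\hJ y^*\hJ\xi,\widehat\eta(z)\rangle.
\]
By the construction of the dual weight and biduality \cite[Section 8]{KV1}, the element $b(\xi,\zeta)=(\omega_{\xi,\zeta}\ot\id)(\widehat W)$ therefore lies in $\N_\phi$, and $\eta(b(\xi,\zeta))=\hJ y^*\hJ\xi$. These vectors approximate $\xi$ as $y$ varies. Hence $\Dlg_P$ is integrable by Theorem \ref{known}(ii), and $P\leq P_{\Dlg_P}$. As $P\in\Dlg_P'\cap\hM$, Theorem \ref{Kasprzak}(ii) forces $P=P_{\Dlg_P}$. This proves the first assertion, and also that $\Clg_P$ is weak$^*$ dense in $\Dlg_P$.

The pentagon equation gives $W_{13}^*W_{12}^*=W_{23}W_{12}^*W_{23}^*$, whence
\[
b(\xi_2,\zeta_2)b(\xi_1,\zeta_1)=\bigl(\id\ot\omega_{W^*(\xi_1\ot\xi_2),W^*(\zeta_1\ot\zeta_2)}\bigr)(W_{12}^*).
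\]
If $\xi_1,\xi_2\in PH$, then $W^*(\xi_1\ot\xi_2)\in PH\ot H$ by \eqref{gl}. So $\Clg_P$ is an algebra.

Next let $x,y\in\N_\phi$, $\zeta\in H$ and $\rho\in L^1(\G)$. By \eqref{GNS},
\[
\rho\bigl(b(\eta(x),Jy^*J\zeta)\bigr)=\langle JyJ\eta(L_\rho(x)),\zeta\rangle=\langle L_\rho(x)J\eta(y),\zeta\rangle,
\]
that is, $b(\eta(x),Jy^*J\zeta)=R_{\omega_{J\eta(y),\zeta}}(x)$. The vectors $Jy^*J\zeta$ are total in $H$, and the functionals $\omega_{J\eta(y),\zeta}$ are total in $L^1(\G)$. For the self-adjoint set $Y=\Dlg_P\cap\N_\phi\cap\N_\phi^*$ the space $\eta(Y)$ is dense in $PH$, so $\Clg_P=Y^\circ$. It follows that $\Clg_P$ is self-adjoint and essential. It is right invariant because $L^1(\G)$ is an ideal in $A^*$.
\end{proof}

\begin{lem}\label{scaling}
Every two-sided group-like projection $P$ is fixed by $\widehat\tau$.
\end{lem}

\begin{proof}
The antipode $\hS$ is $\sigma$-strong$^*$ closed. The elements $(\nu\ot\id)(W^*)$ with $\nu\in L^1(\G)$ form a core for it, and $\hS((\nu\ot\id)(W^*))=(\nu\ot\id)(W)$.

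By Proposition \ref{projections}, $P=P_{\Dlg}$ for an integrable $\Dlg$. If $m\in M$ and $mP=0$, then $m(\Dlg\cap\N_\phi)=\{0\}$, and so $m=0$. Hence the functionals $m\mapsto\rho(mP)$ with $\rho\in B(H)_*$ are norm dense in $L^1(\G)$. The elements $x=(\rho\ot\id)(W^*(P\ot1))$ therefore form a core for $\hS$.

For such $x$, \eqref{gl2} gives $xP=(\rho\ot\id)((P\ot1)W^*(P\ot1))$, which lies in $\operatorname{Dom}(\hS)$. The left-hand sides of \eqref{gl} and \eqref{gl2} are equal, and so are their adjoints. Thus
\[
\hS(xP)=(\rho\ot\id)\bigl((P\ot1)W(P\ot1)\bigr)=(\rho\ot\id)\bigl((1\ot P)W(P\ot1)\bigr)=P\hS(x).
\]
By closedness, $xP\in\operatorname{Dom}(\hS)$ and $\hS(xP)=P\hS(x)$ for every $x\in\operatorname{Dom}(\hS)$. Taking $x=1$ we obtain $\hS(P)=P$, so $\widehat\tau_{-i}(P)=\hS^2(P)=P$. The function $t\mapsto\widehat\tau_t(P)$ then extends to a bounded entire function with period $i$, and must be constant.
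\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{Kac}]
By Theorem \ref{known}(iii) and (iv), the maps $\omega\mapsto L_\omega(A)$ and $\omega\mapsto L_\omega(M)$ are injections of the set (i) into the sets (ii) and (iii). They are surjective by Proposition \ref{expected}. The opposite quantum group has the same idempotent states and the scaling group $(\tau_{-t})$. Applying the above to it gives the bijections with (iv) and (v).

By Theorem \ref{known}(iii), the algebras $L_\omega(M)$ are exactly the integrable $\tau$-invariant ones. By Theorem \ref{Kasprzak}(iii) and Lemma \ref{scaling}, the bijection of Proposition \ref{projections} maps them onto the set (vi). The corollary is the case $\tau=\id$ of the correspondence between (i) and (ii).
\end{proof}

Without scaling invariance, Lemma \ref{modular} is not available, and a different argument is needed.

\begin{proof}[Proof of Theorem \ref{dense}]
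We may assume that $\Clg\ne\{0\}$. For $\chi\in\{\phi,\psi\}$ equip $X_\chi=A\cap\N_\chi$ with the norm $\|x\|+\|\eta_\chi(x)\|$. This is a Banach space, since $\eta_\chi$ is closed, and it is dense in $A$.

Let $\mathcal{B}$ be the unital algebra of operators on $A$ generated, without taking any closure, by the maps $x\mapsto cx$ with $c\in\Clg$ and the maps $R_\nu$ with $\nu\in F$. Every element of $\mathcal{B}$ preserves $\Clg$. By Proposition \ref{convolution} it also restricts to a bounded operator on each $X_\chi$. For non-zero $y\in\Clg$ the space $\mathcal{B}y$ is a non-zero left ideal of $\Clg$, invariant under $R_\nu$ for $\nu\in F$. Lemma \ref{ideals}(ii) shows that
\begin{equation}\label{transitive}
[\mathcal{B}y]=\Clg,\qquad y\in\Clg\setminus\{0\}.
\end{equation}

As $\Delta$ is injective, there are $y\in\Clg$ and $\nu\in F$ with $R_\nu(y)\neq0$. Put $c=R_\nu(y)^*$ and define $K\in\mathcal{B}$ by $K(x)=cR_\nu(x)$. Then $K|_{\Clg}\neq0$, and $K$ is compact on $A$ by Lemma \ref{compact}(ii).

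The operator $K$ is compact on $X_\chi$ as well. Indeed, Proposition \ref{convolution} gives $v\in\hJ\hA\hJ$ with $\eta_\chi(K(x))=cv\,\eta_\chi(x)$ for $x\in X_\chi$, and $cv\in\hJ A\hA\hJ\subset K(H)$ by \eqref{regular}. So every bounded sequence in $X_\chi$ has a subsequence $(x_n)$ for which both $(K(x_n))$ and $(\eta_\chi(K(x_n)))$ converge in norm.

By \eqref{transitive}, Lemma \ref{Lomonosov} applies to the restrictions of $\mathcal{B}$ and $K$ to $\Clg$. It yields $T\in\mathcal{B}$ and a non-zero $x_0\in\Clg$ fixed by $Q=TK$. The operator $Q$ is compact on $A$, and its restriction $Q_\chi$ is compact on $X_\chi$. The restriction map $A^*\to X_\chi^*$ is injective and intertwines the Banach space adjoints $Q^*$ and $Q_\chi^*$. By the Fredholm alternative,
\[
\dim\ker(1-Q)=\dim\ker(1-Q^*)\leq\dim\ker(1-Q_\chi^*)=\dim\ker(1-Q_\chi)<\infty.
\]
Since $\ker(1-Q_\chi)\subset\ker(1-Q)$, the two kernels coincide. Hence $x_0\in X_\phi\cap X_\psi$. It follows that $\mathcal{B}x_0\subset\Clg\cap\N_\phi\cap\N_\psi$, and $\mathcal{B}x_0$ is dense in $\Clg$ by \eqref{transitive}.
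\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
If $\Dlg$ is as in (iii), then Theorem \ref{dense} applied to $\Dlg\cap A$ gives $\Dlg\cap\N_\phi\ne\{0\}$, so $\Dlg$ is integrable. Conversely, by Proposition \ref{projections} every integrable right-invariant algebra equals $\Dlg_P$ for a unique $P$, and it contains the non-zero algebra $\Clg_P\subset A$. This gives the bijection between (i) and (iii).

By the same proposition, $P\mapsto\Clg_P$ maps (i) injectively into (ii). Let $\Clg\subset A$ be any non-zero right-invariant C*-subalgebra. Then $\Clg''=\Dlg_P$ for some $P$. Lemma \ref{recover}, applied to both $\Clg_P$ and $\Clg$, gives
\[
\Clg_P=\Clg_P^\circ=(\Dlg_P\cap A)^\circ=\Clg^\circ\subset\Clg\subset\Dlg_P.
\]
Thus $\Clg=\Clg_P$ if $\Clg$ is essential. The inclusions $\Clg_P\subset\Clg\subset\Dlg_P$ force $\Clg''=\Dlg_P$, so they determine $P$.

If $\G$ is coamenable, then $L^1(\G)$ has a bounded approximate unit $(\nu_i)$ by \cite[Theorem 3.1]{BT}. Then $R_{\nu_i}(a)\to a$ for all $a\in A^\circ=A$, so every right-invariant $\Clg$ is essential.
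\end{proof}

For Theorem \ref{Haar} we need one more lemma, valid for arbitrary $\G$. It shows that scaling invariance is redundant in the description of compact quantum subgroups by normal integrable coideals given in \cite{KK} and \cite{FK}.

\begin{lem}\label{normal}
Let $\Dlg$ be an integrable right-invariant von Neumann subalgebra such that $W^*(\Dlg\ot1)W\subset\Dlg\wot\hM$. Then $\Dlg$ is $\tau$-invariant.
\end{lem}

\begin{proof}
Let $P=P_{\Dlg}$. For $y\in\tD$ the operator $y\ot1$ commutes with $W^*(\Dlg\ot1)W$ and with $W^*(1\ot\Dlg)W=\Delta(\Dlg)$. So $\Theta(y)$ commutes with $\Dlg\ot1$ and $1\ot\Dlg$. This shows that $\Theta(\tD)\subset\tD\wot\tD$.

Choose a normal state $\rho$ on $\hM$ with $\rho(P)=1$. By Theorem \ref{Kasprzak}(ii), for $y\in\tD$
\begin{equation}\label{counit}
yP=\rho(y)P,\qquad(\id\ot\rho)\Theta(y)=y.
\end{equation}
In particular $\rho$ is multiplicative on $\tD$, so $\pi=(\rho\ot\id)\Theta$ restricts to a $*$-endomorphism of $\tD$. This endomorphism is injective, because convolution with a state on $\hG$ is faithful. By \eqref{counit}, $(\rho\ot\rho)\Theta=\rho$ on $\tD$, so coassociativity gives $\pi^2=\pi$ on $\tD$. Hence $\pi$ is the identity there, and
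\[
\Theta(P)(P\ot1)=P\ot\pi(P)=P\ot P.
\]
Thus $P$ is two-sided. Lemma \ref{scaling} and Theorem \ref{Kasprzak}(iii) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Haar}]
In view of Theorem \ref{known}(iv), only surjectivity needs a proof. Let $\Clg$ be non-zero, right invariant and symmetric. By Theorem \ref{dense}, $\Dlg=\Clg''$ is integrable, and symmetry gives $W^*(\Dlg\ot1)W\subset\Dlg\wot\hM$. By Lemma \ref{normal} and Proposition \ref{expected}(ii), $\Clg=L_\omega(A)$ for an idempotent state $\omega$. It is a Haar idempotent by Theorem \ref{known}(iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $G=PSL_2(\br)$. Let $G_1$ be the image of the upper triangular matrices and $G_2\cong\br$ the image of the lower triangular unipotent ones. Multiplication maps $G_1\times G_2$ homeomorphically onto the open conull set where the lower right entry is non-zero. So $(G_1,G_2)$ is a matched pair, and its bicrossed product $\G$ is semi-regular \cite{BSV}.

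We use the following description of $\G$ (\cite{BSV}; our conventions are those of \cite[Section 2]{VV}). The algebra $M=G_1\ltimes L^\infty(G_2)$ acts on $H=L^2(G_1)\ot L^2(G_2)$. It is generated by a copy $\alpha(L^\infty(G_2))$ of $L^\infty(G_2)$ and by $\Dlg=\mathrm{VN}(G_1)\ot1$. The weight $\phi$ is the dual weight of the Haar integral of $G_2$. We have
\[
\widehat W=(\beta\ot\id\ot\id)(W_{G_1}\ot1)\;(\id\ot\id\ot\alpha)(1\ot\widehat W_{G_2}),
\]
where $W_{G_1}\in L^\infty(G_1)\wot\mathrm{VN}(G_1)$, and $\alpha$ and $\beta$ are the two actions of the matched pair, both with values in $L^\infty(G_1\times G_2)$. Finally, $A$ is the reduced crossed product
\[
A=\bigl[(C_r^*(G_1)\ot1)\,\alpha(C_0(G/G_1))\bigr],
\]
where functions on $G/G_1$ are restricted to $G_2$.

The first factor of $\widehat W$ belongs to $B(H)\wot\Dlg$. The second acts trivially on the first copy of $L^2(G_1)$, so it commutes with $x\ot1$ for $x\in\Dlg$. Hence
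\[
\Delta(x)=\Sigma\widehat W(x\ot1)\widehat W^*\Sigma\in\Dlg\wot B(H),\qquad x\in\Dlg.
\]
Thus $\Dlg$ is right invariant, and so is $\Clg=\Dlg\cap A$. The space $G/G_1$ is a circle, so $C_0(G/G_1)$ is unital and $\Clg$ contains $C_r^*(G_1)\ot1$. In particular $\Clg\neq\{0\}$ and $\Clg''=\Dlg$.

The operator-valued weight that defines $\phi$ sends $y\ot1\in\Dlg_+$ to $\phi_1(y)1$, where $\phi_1$ is the Plancherel weight of $G_1$. This weight is faithful and $G_2$ has infinite Haar measure. Therefore $\phi(y\ot1)=\infty$ whenever $y\neq0$.
\end{proof}

We have not determined whether Theorem \ref{Haar} holds without regularity, or whether a non-coamenable regular quantum group can have a right-invariant C*-subalgebra that is not essential.

\end{document}
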